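\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\mm}{\mathbf m}
\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CR}{\mathcal R}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\Ef}{\mathfrak E}
\newcommand{\Fi}{\mathfrak i}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Biaxial limit of two-tensor hydrodynamics\\ for unprepared data and degenerate minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Xu justified the limit from a two-tensor hydrodynamics to the biaxial frame hydrodynamics for data prepared to third order, under a nondegeneracy assumption on the bulk energy. We address both restrictions. For the quasi-entropy, we prove that the assumption holds outside a proper algebraic set of coefficients, that it can fail, and that biaxial minimizers are always isolated modulo rotations. At a nondegenerate minimizer, we obtain the limit with the optimal rate $O(\ve)$ for data anywhere in the basin of attraction. At an isolated minimizer of arbitrary degeneracy, we prove convergence for data with vanishing relative energy. In the latter case the smooth solution lives as long as the limit for planar flows. In three dimensions the result covers smooth solutions during their lifespan, and global weak solutions of truncated systems.
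\end{abstract}

\tableofcontents

\section{Introduction}

A nematic flow can be described by tensor order parameters or, more coarsely, by a director or frame field. The second description should emerge from the first when the bulk energy dominates the elastic energy. For rod-like molecules, this was justified by the Hilbert expansion in \cite{WZZ,LWZ}. For the Beris--Edwards system, Feng, Hong and Mei \cite{FHM} treated the corotational case without an expansion, taking data on the manifold of minimizers, and Xin and Zhang \cite{XZ} considered weak solutions in the plane.

For biaxial nematics, the frame hydrodynamics was derived formally from a molecular-theory-based two-tensor model in \cite{LX0}, and its well-posedness was studied in \cite{LWX,FLZ}. The only rigorous limit for this model that we know of is Theorem 1.2 of Li and Xu \cite{LX}. It has two substantial hypotheses. First, the data must agree with a third-order Hilbert expansion built on an $H^{20}$ solution of the limit system. Second, the kernel of the Hessian of the bulk energy must consist of infinitesimal rotations only. This is Assumption 1 of \cite{LX}, where it is supported by one numerical example.

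The aim of this paper is to go beyond both hypotheses. We determine that Assumption 1 is generically true, but not always true, for the quasi-entropy. We allow data at distance $O(1)$ from equilibrium, for which both the frame and the velocity jump across an initial layer. We also establish the limit at degenerate minimizers, where the Hilbert expansion is in general unavailable.

We first fix the notation and recall the two models, and then state the results.

\subsection{Preliminaries}

Let $\mathbb Q$ be the space of pairs $Q=(Q_1,Q_2)$ of symmetric traceless $3\times3$ matrices, and let $\Fi$ be the identity matrix. Rotations act on $\mathbb Q$ by conjugation. For a skew matrix $\omega$ we write $[\omega,Q]=([\omega,Q_1],[\omega,Q_2])$, so that $[\omega,Y]\cdot Y'=-Y\cdot[\omega,Y']$. The molecular frame is $(\mm_1,\mm_2,\mm_3)\in SO(3)$, and $\mm_i\mm_j$ is the symmetrized tensor product.

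We work on $\R^d$, where $d=2$ means that all fields are independent of $x_3$. The $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\mathbb P$ is the Leray projection. All velocities are divergence free. The positive constants $c,C$ do not depend on $\ve$.

\subsection{Two-tensor hydrodynamics}

The model is that of \cite[Section 1.2]{LX}. Its bulk energy is
\[
F_b(Q)=F_{\rm entropy}(Q)+\tfrac12\big(c_{02}|Q_1|^2+c_{03}|Q_2|^2+2c_{04}Q_1\cdot Q_2\big).
\]
The entropy is either the original entropy, that is, the minimum of $\int_{SO(3)}\rho\ln\rho$ over probability densities with $\int(\mm_i^2-\Fi/3)\rho=Q_i$, or the quasi-entropy
\[
-\nu\sum_{i=1}^3\ln\det R_i,\qquad R_1=Q_1+\tfrac{\Fi}3,\quad R_2=Q_2+\tfrac{\Fi}3,\quad R_3=\Fi-R_1-R_2,
\]
with $\nu>0$. Both are real analytic and rotation invariant on the domain $\CD$ of the original entropy, a bounded convex open set.

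A \emph{biaxial minimizer} is a local minimizer $Q^*$ of $F_b$ whose components share an eigenframe and which is not axisymmetric. Denote by $\CO$ its orbit under rotations, and set
\[
F=F_b-F_b(Q^*),\qquad J=\nabla F,\qquad H=\nabla^2F .
\]
We call $Q^*$ \emph{isolated} if $F>0$ near $\CO$ except on $\CO$. We call it \emph{nondegenerate} if $\Ker H(Q^*)=T_{Q^*}\CO$, which is Assumption 1 of \cite{LX}. Rotation invariance gives
\begin{equation}\label{inv}
J(Q)\cdot[\omega,Q]=0,\qquad H(Q)[\omega,Q]=[\omega,J(Q)].
\end{equation}

The elastic energy is $\frac12(GQ,Q)$. Here $G$ is a self-adjoint operator with constant coefficients, homogeneous of order two, with $(GQ,Q)\ge c\|\nabla Q\|^2$. With $\kappa_{ij}=\partial_jv_i$ and $\eta>0$, the system reads
\begin{equation}\label{sys}
\begin{aligned}
\partial_tQ+v\cdot\nabla Q&=-M\mu+V\kappa,& \mu&=\ve^{-1}J(Q)+GQ,\\
\partial_tv+v\cdot\nabla v+\nabla p&=\Div\sigma+\mu\cdot\nabla Q,\quad& \sigma&=\eta\kappa+P\kappa+V^T\mu ,
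\end{aligned}
\end{equation}
together with $\Div v=0$.

The coefficients $M,V,P$ are smooth functions of $Q\in\CD$, given by a rotation-equivariant closure average $\langle\cdot\rangle$. For $Y\in\mathbb Q$ put
\[
\phi_1=2Y_2\cdot\mm_2\mm_3,\qquad \phi_2=2Y_1\cdot\mm_1\mm_3,\qquad\phi_3=2(Y_1-Y_2)\cdot\mm_1\mm_2 .
\]
Then, with constants $\Gamma_k,e_i>0$,
\begin{equation}\label{MV}
\begin{aligned}
Y\cdot MY&=\textstyle\sum_k\Gamma_k\langle\phi_k^2\rangle,\\
Y\cdot V\kappa&=\big\langle\phi_1\,\mm_2\cdot\kappa\mm_3+\phi_2\,\mm_1\cdot\kappa\mm_3+\phi_3(e_1\mm_1\cdot\kappa\mm_2-e_2\mm_2\cdot\kappa\mm_1)\big\rangle .
\end{aligned}
\end{equation}
The matrix $M$ is symmetric positive definite. The form $\kappa\cdot P\kappa$ is a sum of averages of squares of quadratic polynomials in the frame, so it is nonnegative.

The energy $\mathcal E(Q,v)=\frac12\|v\|^2+\frac12(GQ,Q)+\ve^{-1}\int F(Q)$ satisfies
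\begin{equation}\label{energy}
\frac{\ud}{\ud t}\mathcal E=-(M\mu,\mu)-\eta\|\kappa\|^2-(P\kappa,\kappa).
\end{equation}

By a \emph{smooth solution} we mean the solution given by \cite[Theorem 1.1]{LX} with $s=2$. For data in $(Q^*+H^3)\times H^2$ with $Q$ in a compact subset of $\CD$, that theorem gives a unique local solution, continuous in this space. Its proof shows that $(GQ,\nabla v)\in L^2_tH^2$, and that the existence time depends only on $\ve$, the compact set and the norm of the data. The theorem is stated for $d=3$. The proof uses only $H^2\subset L^\infty$ and standard product and commutator estimates, and applies unchanged for $d=2$.

\subsection{Biaxial frame hydrodynamics}

We write the limit system in tensor form. A pair $(Q^0,v^0)$ solves the \emph{frame hydrodynamics} if $Q^0$ takes values in $\CO$ and \eqref{sys} holds with $\mu$ replaced by
\begin{equation}\label{frame}
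\mu^0=GQ^0+h,\qquad h\perp T_{Q^0}\CO .
\end{equation}
The field $h$ is a Lagrange multiplier. Eliminating it and writing $Q^0$ in terms of its eigenframe $\mathfrak p$ gives the usual equations for $(\mathfrak p,v^0)$; see \cite{LX0} and \cite[Section 4.1]{LX}. They are locally well posed for $(\nabla\mathfrak p,v^0)\in H^{2s}$ with $s\ge2$ an integer and $d=2,3$ \cite[Theorem 1.1]{LWX}.

Throughout, $T<\infty$ is arbitrary and $(Q^0,v^0)$ is a solution with
\begin{equation}\label{class}
Q^0-Q^*\in C([0,T];H^6),\qquad v^0\in C([0,T];H^5).
\end{equation}
The equations then give $\partial_tQ^0,h\in C_tH^4$ and $\partial_t^2Q^0,\partial_th\in C_tH^2$. We let $\omega\in C_tH^4$ be the skew field defined by
\begin{equation}\label{omega}
(\partial_t+v^0\cdot\nabla)Q^0=[\omega,Q^0].
\end{equation}

\subsection{Main results}

We start with the bulk energy.

\begin{theorem}\label{thmA}
Let the entropy be the quasi-entropy.
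\begin{itemize}
\item[(i)] For all coefficients $c_{02},c_{03},c_{04}$, every biaxial minimizer is isolated.
\item[(ii)] Outside the zero set of a nonzero polynomial in $(c_{02},c_{03},c_{04})$, every biaxial minimizer is nondegenerate.
\item[(iii)] For $(c_{02},c_{03},c_{04})=(8\nu,8\nu,40\nu)$ there is a degenerate biaxial minimizer.
\end{itemize}
\end{theorem}

The other two theorems hold for both entropies. Let $\mathcal B\subset\CD$ be the basin of attraction of $\CO$ for the relaxation equation
\begin{equation}\label{ode}
\partial_\tau\Theta=-M(\Theta)J(\Theta).
\end{equation}
Given $Q_I(x)\in\mathcal B$, let $\Theta(\tau,x)$ be the solution starting from $Q_I(x)$, and define
\begin{equation}\label{layer}
A(\tau)=\Theta(\tau)-\Theta(\infty),\qquad W(\tau)=-\mathbb P\Div\int_\tau^\infty V(\Theta)^TJ(\Theta)\,\ud\tau' .
\end{equation}

\begin{theorem}\label{thmB}
Let $d=3$ and let $Q^*$ be nondegenerate. Let $Q_I\in Q^*+H^6$ take values in $\mathcal B$, and let $v_I\in H^5$. Then $(A,W)$ decays exponentially in $H^6\times H^5$. Suppose that the solution \eqref{class} has the initial values
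\[
Q^0(0)=Q_I-A(0),\qquad v^0(0)=v_I-W(0).
\]
If $\|Q_I^\ve-Q_I\|_{H^4}+\|v_I^\ve-v_I\|_{H^2}\le C_0\ve$, then for small $\ve$ the smooth solution with data $(Q^\ve_I,v^\ve_I)$ exists on $[0,T]$, and
\[
\sup_{0\le t\le T}\Big(\|Q^\ve(t)-Q^0(t)-A(t/\ve)\|_{H^1}+\|v^\ve(t)-v^0(t)-W(t/\ve)\|\Big)\le C\ve .
\]
The rate is optimal: if $t_0>0$ and $h\not\equiv0$ on $(t_0,T)$, then
\[
\liminf_{\ve\to0}\ \ve^{-1}\|\dist(Q^\ve,\CO)\|_{L^2((t_0,T)\times\R^3)}>0 .
\]
\end{theorem}

Thus one may take $\ve$-independent data whose energy is of order $1/\ve$. We do not pursue the higher-order expansion that \cite{LX} obtains for prepared data.

We now drop nondegeneracy. If $Q^*$ is isolated, the \L ojasiewicz inequality provides $m\ge2$ with $F\ge c\dist(\cdot,\CO)^m$ near $\CO$. Put $n=|h|+|(\partial_t+v^0\cdot\nabla)h|$ and
\[
\rho_\ve=\sup_{0\le t\le T}\int\min\big\{n^2,\ \ve^{\frac1{m-1}}n^{\frac m{m-1}}\big\}\,\ud x .
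\]
Since $n\in C_tL^2$, dominated convergence and Dini's theorem give $\rho_\ve\to0$. If $n\in L^\infty_tL^{m/(m-1)}$, then $\rho_\ve\le C\ve^{1/(m-1)}$. Define
\[
\Ef^\ve(t)=\|Q^\ve(t)-Q^0(t)\|_{H^1}^2+\|v^\ve(t)-v^0(t)\|^2+\ve^{-1}\int F(Q^\ve(t))\,\ud x .
\]

We also need weak solutions. Let $\mathcal K\subset\CD$ be a compact invariant neighborhood of $\CO$ such that $F\ge0$ near $\mathcal K$. If $Q^*$ is a global minimizer, $\mathcal K$ can be arbitrarily large. Choose an invariant cutoff $0\le\chi\le1$ that equals $1$ on $\mathcal K$ and has compact support in $\CD\cap\{F\ge0\}$. The \emph{truncated system} is \eqref{sys} with $(F,M,V,P)$ replaced by
\[
\big(\chi F+1-\chi,\ \ \chi M+(1-\chi){\rm Id},\ \ \chi V,\ \ \chi P\big),
\]
and we keep the same letters for these functions on $\mathbb Q$. A \emph{Leray solution} is a weakly continuous distributional solution that satisfies the time integral of \eqref{energy} from $t=0$ as an inequality, with
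\[
Q-Q^*\in L^\infty_tH^1\cap L^2_tH^2,\qquad v\in L^\infty_tL^2\cap L^2_tH^1
\]
locally in time.

\begin{theorem}\label{thmC}
Let $Q^*$ be isolated, and suppose that $\Ef^\ve(0)\to0$. Then
\begin{equation}\label{main}
\Ef^\ve(t)\le C\big(\Ef^\ve(0)+\rho_\ve\big)\longrightarrow0
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] Let $d=2$, and let $(Q_I^\ve-Q^*,v^\ve_I)$ be bounded in $H^3\times H^2$. For small $\ve$ the smooth solution exists on $[0,T]$ and satisfies \eqref{main} there.
\item[(b)] Let $d=3$, and let $Q^*$ be a global minimizer. The smooth solution satisfies \eqref{main} at every $t\le T$ in its interval of existence.
\item[(c)] Let $d=3$. The truncated system has a global Leray solution for all data in $(Q^*+H^1)\times L^2$, and every Leray solution satisfies \eqref{main} on $[0,T]$.
\end{itemize}
\end{theorem}

For the quasi-entropy, Theorem \ref{thmA} shows that Theorem \ref{thmC} needs no condition on the coefficients, and that Theorem \ref{thmB} applies for generic coefficients. Three points are not settled here. We do not prove that the smooth solution reaches time $T$ in case (b). We do not treat initial layers at degenerate minimizers. For the original entropy, isolation and nondegeneracy remain hypotheses.

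Let us outline the proofs. Theorem \ref{thmA} rests on a splitting of the Hessian, Sard's theorem, and a count of zeros and poles on a hypothetical curve of stationary points (Section \ref{sec2}). Both limit theorems follow from one relative energy inequality (Section \ref{sec4}). The Hilbert expansion has to solve $H(Q^0)Q^{(1)}=h$, which is impossible when $h$ has a component along a degenerate direction. The relative energy uses $h$ itself, and its singular term is removed by \eqref{inv}. Smoothness is then recovered from crude higher-order estimates and interpolation (Section \ref{sec3}).

The relative energy method goes back to Dafermos \cite{D}; see \cite{EL} for its use in liquid crystals. Cancelling a penalization by rotation invariance is the idea of Chen \cite{Ch} and Shatah \cite{Sh}. The layer is built by the boundary function method \cite{VBK}.

\section{Stationary points and closure approximation}\label{sec2}

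In the first two subsections the entropy is the quasi-entropy.

\subsection{Structure of the Hessian}

As in \cite{Xu}, we use the symmetric form of the energy. Up to a constant,
\[
\frac{F_b}\nu=-\sum_{i=1}^3\Big(\ln\det R_i+\frac{a_i}2|R_i|^2\Big),\qquad
\nu(a_1,a_2,a_3)=(c_{04}-c_{02},\,c_{04}-c_{03},\,-c_{04}).
\]
Suppose that the $R_i$ are diagonal, and put $x_{ij}=(R_i)_{jj}$ and $\pi_i=x_{i1}x_{i2}x_{i3}$. The matrix $X=(x_{ij})$ has positive entries, and its row and column sums equal $1$. Biaxiality means that its columns $x_1,x_2,x_3$ are distinct. The gradient of $F_b$ at a diagonal point is diagonal. Hence $X$ is stationary exactly when
\begin{equation}\label{EL}
L_{ij}:=x_{ij}^{-1}+a_ix_{ij}=\alpha_i+\beta_j
\end{equation}
for some numbers $\alpha_i,\beta_j$.

Let $\mathbb E=\{y\in\R^3:y_1+y_2+y_3=0\}$ and $\{j,k,l\}=\{1,2,3\}$. The Hessian of $F_b/\nu$ is a direct sum of four forms. The $(j,k)$ entries of the three perturbations $\delta R_i$ form a vector of $\mathbb E$, on which the Hessian is $2C_l$, where
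\[
C_l(y,y')=\sum_i\Big(\frac{x_{il}}{\pi_i}-a_i\Big)y_iy_i' .
\]
A diagonal perturbation is a matrix $Y=(y_{ij})$ with zero row and column sums. If its columns are $y_1,y_2,y_3$, the Hessian is
\begin{equation}\label{K}
K(Y)=\sum_{i,j}(x_{ij}^{-2}-a_i)y_{ij}^2=\sum_i\Big(\sum_j\frac{y_{ij}}{x_{ij}}\Big)^2-2\sum_lC_l(y_j,y_k).
\end{equation}
By \eqref{EL}, $(x_{il}/\pi_i-a_i)(x_{ij}-x_{ik})=\beta_k-\beta_j$ does not depend on $i$. So $x_j-x_k\in\Ker C_l$. This vector is the infinitesimal rotation about the $l$th axis.

\begin{lemma}\label{offdiag}
At a biaxial minimizer, the points $x_1,x_2,x_3$ are not collinear, and each $C_l$ is nonnegative of rank one. In particular, nondegeneracy is equivalent to $K>0$.
\end{lemma}

\begin{proof}
We first note that if some column contains a smallest entry of row $2$ and a smallest entry of row $3$, then
\begin{equation}\label{tri}
\sqrt{\pi_1}<\sqrt{\pi_2}+\sqrt{\pi_3}.
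\end{equation}
Indeed, let it be the first column. Then $\pi_i\ge x_{i1}^2/3$ for $i=2,3$, while $\pi_1\le(1-x_{11})^2/4=(x_{21}+x_{31})^2/4$.

Suppose that the columns lie on a line with direction $z\in\mathbb E\setminus\{0\}$. Every $C_l$ annihilates $z$, and $C_2-C_1$ is a nonzero multiple of the diagonal form with entries $z_i/\pi_i$. Hence $z_i^2/\pi_i$ does not depend on $i$. After relabelling the rows and changing the sign of $z$, we have $z_1>0>z_2,z_3$, so $\sqrt{\pi_1}=\sqrt{\pi_2}+\sqrt{\pi_3}$. The column lying furthest in the direction $z$ contains the smallest entries of rows $2$ and $3$. This contradicts \eqref{tri}.

Each $C_l$ is nonnegative by minimality. Suppose that $C_1=0$, and put $s=x_2-x_1$, $t=x_3-x_1$. Then $C_2$ and $C_3$ are the diagonal forms with entries $s_i/\pi_i$ and $t_i/\pi_i$. Nonnegativity on $\mathbb E$ makes the sum of any two entries nonnegative. So each of $s,t$ has one negative and two positive components. Since $C_2$ annihilates $t$, the number $s_it_i/\pi_i$ does not depend on $i$, and the two sign patterns must agree. Say $s_i,t_i>0$ for $i=2,3$. Then \eqref{tri} holds.

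On the other hand, put $b=\pi_2/s_2+\pi_3/s_3$ and evaluate $C_2$ on $(-b,\pi_2/s_2,\pi_3/s_3)$. This gives $b-(s_2+s_3)b^2/\pi_1\ge0$. Thus $\pi_1\ge(s_2+s_3)b\ge(\sqrt{\pi_2}+\sqrt{\pi_3})^2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Part (iii) is proved in the Appendix.

\medskip
\emph{Step 1. Generic nondegeneracy.}
Let $X$ be a biaxial minimizer. We claim that
\begin{equation}\label{trans}
Y\ne0\quad\text{and}\quad\textstyle\sum_jx_{ij}y_{ij}=0\ \text{ for all } i\qquad\Longrightarrow\qquad K(Y)>0 .
\end{equation}
The rows of $(x_{ij}-\frac13)$ are three vectors of $\mathbb E$ with sum zero. They span $\mathbb E$ by Lemma \ref{offdiag}. Such a $Y$ leaves their lengths stationary, hence also their Gram matrix. It is therefore an infinitesimal rotation of $\mathbb E$, that is, $y_j=\theta(x_{j+1}-x_{j-1})$ with $\theta\neq0$ and indices modulo $3$. Then $y_l\in\Ker C_l$ and $y_k=-y_j-y_l$. So $-2C_l(y_j,y_k)=2C_l(y_j,y_j)$, which is positive by Lemma \ref{offdiag}. Now \eqref{K} gives \eqref{trans}.

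Consider the rational map $(X,a)\mapsto\nabla_XF_b\in\R^4$. If $Y$ is orthogonal to the range of its differential, then $Y\in\Ker K$ and $\sum_jx_{ij}y_{ij}=0$ for all $i$. By \eqref{trans}, the map is a submersion at every biaxial minimizer. The zeros at which it is a submersion form a three-dimensional semialgebraic manifold. The projection of this manifold to $a\in\R^3$ is critical exactly where $K$ is degenerate. By the theorems of Sard and Tarski--Seidenberg, the critical values form a semialgebraic null set, which lies in the zero set of a nonzero polynomial. This proves (ii).

\medskip
\emph{Step 2. There are finitely many diagonal stationary points.}
For $a=0$ the energy is strictly convex and its only stationary point is isotropic, so let $a\ne0$. Suppose that there are infinitely many. Then the complex solutions of \eqref{EL} and of the sum constraints contain an irreducible algebraic curve. On its compact normalization, the $x_{ij}$ are nonzero meromorphic functions, not all constant. Since $\sum L_{ij}\,\ud x_{ij}=0$, we have
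\[
\sum_{i,j}\frac{\ud x_{ij}}{x_{ij}}=-\frac12\,\ud\sum_{i,j}a_ix_{ij}^2 ,
\]
and the right-hand side has no residues.

Fix a point at which some $x_{ij}$ has a zero or a pole. Let $e_{ij}$ be the pole order of $x_{ij}$ there, counted negatively for a zero. Then $\sum e_{ij}=0$, so $N=\max e_{ij}$ and $N'=\max(-e_{ij})$ are both positive. Put $S=\{(i,j):e_{ij}=N\}$. The sum constraints imply two facts:
\begin{itemize}
\item a row or column that meets $S$ meets it at least twice;
\item every row and every column contains an entry with $e_{ij}\ge0$.
\end{itemize}
After relabelling, $(1,1),(1,2),(2,1)\in S$.

Suppose that $N'>N$, and let $\ell_{ij}$ be the coefficient of the pole of order $N'$ in $L_{ij}$. Then $\ell_{ij}\ne0$ exactly when $e_{ij}=-N'$. Also $\ell_{ij}$ is the sum of a function of $i$ and a function of $j$. It therefore vanishes on the upper left $2\times2$ block, and
\[
\ell_{13}=\ell_{23},\qquad\ell_{31}=\ell_{32},\qquad\ell_{33}=\ell_{13}+\ell_{31}.
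\]
The numbers $\ell_{13},\ell_{31}$ are not both zero, since $\ell\neq0$. If only one of them were zero, a whole row or column of $X$ would vanish at the point. So both are nonzero. Then $e_{33}=0$ and $\sum e_{ij}\le4N-4N'<0$, which is impossible.

Hence $|e_{ij}|\le N$ for all $i,j$, and $\sum e_{ij}=0$ forces $|S|\le4$. So $S$ is the upper left block, and the other five orders add up to $-4N$. At most one of these five is nonnegative. It must lie in both row $3$ and column $3$, and therefore
\[
(e_{ij})=\begin{pmatrix}N&N&-N\\N&N&-N\\-N&-N&0\end{pmatrix}.
\]
The leading coefficients of $x_{11},x_{12},x_{21},x_{22}$ are $y,-y,-y,y$ for some $y\ne0$. The identity $L_{11}+L_{22}=L_{12}+L_{21}$ then gives $a_1+a_2=0$. Moreover, $\pi_1$ and $\pi_2$ have poles at the point.

Undoing the relabelling, we have shown the following. At every zero or pole of an entry of $X$, there are rows $i\ne i'$ with $a_i+a_{i'}=0$ such that $\pi_i$ and $\pi_{i'}$ have poles. Since $a\ne0$, at most two pairs satisfy $a_i+a_{i'}=0$, so all such pairs share an index $i_0$. Then $\pi_{i_0}$ has a pole and no zero, which is impossible on a compact Riemann surface.

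\medskip
\emph{Step 3. Isolation.}
Near a biaxial minimizer, every point can be rotated so that its $(j,k)$ entries are orthogonal to $x_j-x_k$ for all $j\neq k$. Three off-diagonal coordinates remain. By Lemma \ref{offdiag}, $F_b$ is strictly convex in them near the minimizer, and its gradient in them vanishes when they are zero. So every nearby stationary point is a rotation of a diagonal one. By Step 2, there is no stationary point near $\CO$ outside $\CO$. A nearby zero of $F$ would be a local minimizer, hence stationary. This proves (i). \qed

\subsection{A bound for the closure}

The matrix $M$ may degenerate at $\partial\CD$. The next lemma compensates for this.

\begin{lemma}\label{closure}
For both closures, $M,V,P$ are bounded on $\CD$, and for all $Q\in\CD$,
\[
|Y\cdot V\kappa|+|Y\cdot[\omega,Q]|\le C(|\kappa|+|\omega|)(Y\cdot MY)^{1/2}.
\]
\end{lemma}

\begin{proof}
The closure average is a linear functional on polynomials of degree at most four on $SO(3)$. It satisfies $\langle1\rangle=1$, and it is nonnegative on squares of polynomials of degree at most two. For the original entropy it is integration against a density. For the quasi-entropy, the matrices whose positivity defines the domain of $\Xi_4$ in \cite[Section 2.1]{LX} are the blocks of its Gram matrix.

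The Cauchy--Schwarz inequality therefore holds. The squares of the quadratic monomials in the entries of the frame add up to a constant, so all moments are bounded. Expanding $\omega\mm_i$ in the frame gives
\[
Y\cdot[\omega,Q]=\langle\phi_1\,\mm_3\cdot\omega\mm_2+\phi_2\,\mm_3\cdot\omega\mm_1+\phi_3\,\mm_2\cdot\omega\mm_1\rangle .
\]
Apply the Cauchy--Schwarz inequality to this formula and to \eqref{MV}.
\end{proof}

\section{Continuation of smooth solutions and existence of weak solutions}\label{sec3}

Put $U=(\nabla Q,v)$ and
\[
E_k=\sum_{|\alpha|=k}\big((G\partial^\alpha Q,\partial^\alpha Q)+\|\partial^\alpha v\|^2\big),
\]
which is comparable to $\|\nabla^kU\|^2$.

\begin{lemma}\label{cont}
Let $(Q,v)$ be a smooth solution on $[0,T')$, $T'\le T$, with $Q$ in a fixed compact subset of $\CD$. Assume that $E_1(0)$ and $\sup_t\|Q-Q^*\|$ are bounded independently of $\ve$. Assume also that $\sup_t\|U-\bar U\|^2\le e$ for some $\bar U$ bounded in $L^\infty_tH^2$. Then, for small $\ve$:
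\begin{itemize}
\item[(i)] if $d=3$ and $e\le C\ve^2$, then $E_1\le C$;
\item[(ii)] if $d=2$ and $e$ is smaller than a fixed constant, then $E_1\le1/\ve$.
\end{itemize}
In both cases the solution extends beyond $T'$.
\end{lemma}

\begin{proof}
Note that $J(Q)\cdot\nabla Q$ is a gradient, and that $GQ\cdot\nabla Q$ is the divergence of a quadratic expression in $\nabla Q$. Apply $\partial^\alpha$ with $|\alpha|=k$ to \eqref{sys}, and test with $G\partial^\alpha Q$ and $\partial^\alpha v$. The top-order terms containing $V$ cancel. Those containing $M,\eta,P$ are dissipative. Hence $\frac{\ud}{\ud t}E_k+cE_{k+1}\le C\|Z_k\|^2$, where
\begin{align*}
Z_1&=|U||\nabla U|+\ve^{-1}|U|,\\
Z_2&=|U||\nabla^2U|+|\nabla U|^2+|U|^2|\nabla U|+\ve^{-1}(|\nabla U|+|U|^2).
\end{align*}
We have $E_0\le C$. Also $\|U\|_\infty^2\le C(E_1E_2)^{1/2}$ if $d=3$, and $\|U\|_\infty^2\le C(E_0E_2)^{1/2}$ if $d=2$. Therefore
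\begin{equation}\label{E1}
\frac{\ud}{\ud t}E_1+cE_2\le C\ve^{-2}+CE_1^d .
\end{equation}
Interpolation applied to $U-\bar U$ gives $E_1\le C_1+C(eE_2)^{1/2}$. So whenever $E_1\ge2C_1$,
\[
\frac{\ud}{\ud t}E_1\le-cE_1^2/e+C\ve^{-2}+CE_1^d .
\]
In case (i), the right-hand side is negative near a large fixed value of $E_1$, once $\ve$ is small. In case (ii), it is negative near $E_1=1/\ve$. This proves the bounds.

Now fix $\ve$. By \eqref{E1}, $E_2$ is integrable on $[0,T')$. Using $\|U\|_\infty^2\le C_\ve E_2^{1/2}$ and $\|\nabla U\|_{L^4}^4\le C\|U\|_\infty^2E_2$, we get $\frac{\ud}{\ud t}E_2\le C_\ve(1+E_2)^{3/2}$. By Gronwall's inequality $E_2$ is bounded, and the local existence theorem extends the solution.
\end{proof}

\begin{proposition}\label{leray}
The truncated system has a global Leray solution for all data in $(Q^*+H^1)\times L^2$.
\end{proposition}

\begin{proof}
Let $S_k$ be the Fourier projection onto frequencies at most $k$. Apply $S_k$ to the data $(Q_I-Q^*,v_I)$ and to the equations, and take $\mu_k=\ve^{-1}S_kJ(Q_k)+GQ_k$. This is an ordinary differential equation in $L^2$, and its solution satisfies \eqref{energy} exactly.

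Since $F\ge0$ and $M\ge c\,{\rm Id}$, we obtain bounds for $(\nabla Q_k,v_k)$ in $L^\infty_tL^2$ and for $(\mu_k,\nabla v_k)$ in $L^2_tL^2$. Testing the first equation with $Q_k-Q^*$ bounds this function in $L^\infty_tL^2$ on finite intervals. As $J$ is Lipschitz and $G$ is elliptic, it is then bounded in $L^2_tH^2$. The time derivatives are bounded in $L^2_tH^{-2}$.

By the Aubin--Lions lemma, a subsequence of $(Q_k,v_k)$ converges strongly in $L^2_t(H^1_{\rm loc}\times L^2_{\rm loc})$. The coefficients converge boundedly almost everywhere, so all terms pass to the limit. The initial energies converge, and the energy inequality follows by lower semicontinuity.
\end{proof}

\section{Rigorous biaxial limit}\label{sec4}

\subsection{The relative energy inequality}

Consider comparison fields
\[
\bar Q-Q^*\in C_tH^4\cap C^1_tH^2,\qquad\bar v\in C_tH^3\cap C^1_tL^2,\qquad\bar h\in C_tH^2\cap C^1_tL^2,
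\]
with $\bar Q$ in a fixed compact subset of $\CD$. Put $\bar\mu=G\bar Q+\bar h$ and $D=\partial_t+\bar v\cdot\nabla$. A bar on a coefficient means evaluation at $\bar Q$, and $\bar\sigma=\eta\bar\kappa+\bar P\bar\kappa+\bar V^T\bar\mu$. Define the residuals by
\[
D\bar Q=-\bar M\bar\mu+\bar V\bar\kappa+r_1,\qquad D\bar v+\nabla\bar p=\Div\bar\sigma+\bar\mu\cdot\nabla\bar Q+r_2 .
\]
We assume that $\|\nabla\bar Q\|_\infty+\|\nabla\bar v\|_\infty\le C$, and that $\|\bar\mu\|_\infty\le C\lambda(t)$ for some function $\lambda\ge1$.

For a solution $(Q,v)$, set $q=Q-\bar Q$, $u=v-\bar v$ and $\xi=\mu-\bar\mu$. With $\omega$ from \eqref{omega}, define
\begin{align*}
\CR&=\tfrac12\|u\|^2+\tfrac12(Gq,q)+\int\big(\ve^{-1}(F(Q)-F(\bar Q))-\bar h\cdot q\big)\,\ud x,\\
\Ff&=(M\xi,\xi)+\eta\|\nabla u\|^2,\\
\Lambda&=\ve^{-1}\big(D\bar Q-[\omega,\bar Q],\,J-\bar J\big)-\big(D\bar h-[\omega,\bar h],\,q\big).
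\end{align*}

\begin{lemma}\label{rel}
Assume one of the following:
\begin{itemize}
\item[(A)] $(Q,v)$ is a smooth solution with $Q$ in a fixed compact subset of $\CD$, or a Leray solution of the truncated system;
\item[(B)] $(Q,v)$ is any smooth solution, and $(\bar Q,\bar v,\bar h)=(Q^0,v^0,h)$.
\end{itemize}
Then, in the sense of integration from $t=0$,
\begin{align}
\frac{\ud}{\ud t}\CR+\frac12\Ff&\le C\lambda\big(\|u\|^2+\|\nabla q\|^2+\lambda\|q\|^2\big)+C\|r_1\|^2+\|r_2\|\|u\|+\Lambda,\label{rel1}\\
\frac{\ud}{\ud t}\|q\|^2&\le C\|q\|\big(\Ff^{1/2}+\lambda\|q\|+\|u\|+\|r_1\|\big).\label{rel2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1. An identity for the relative energy.}
Write $\dot Q=-M\mu+V\kappa$. The energy law reads $\frac{\ud}{\ud t}\mathcal E\le(\dot Q,\mu)-(\sigma,\kappa)$, and
\[
\CR=\mathcal E(Q,v)-\mathcal E(\bar Q,\bar v)-(\bar\mu,q)-(\bar v,u).
\]
Therefore
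\[
\frac{\ud\CR}{\ud t}\le(\dot Q,\mu)-(\sigma,\kappa)-(\bar\mu,\partial_tQ)-(\bar v,\partial_tv)-(\partial_t\bar v,u)-(\partial_t\bar\mu,q)-(\ve^{-1}\bar J-\bar h,\partial_t\bar Q).
\]
We test the equations only with $\bar\mu$ and $\bar v$, which is allowed for Leray solutions:
\begin{align*}
-(\bar\mu,\partial_tQ)&=-(\bar\mu,\dot Q)+(\bar\mu,v\cdot\nabla Q),\\
-(\bar v,\partial_tv)&=(\sigma,\bar\kappa)+(v\cdot\nabla v,\bar v)-(\mu,\bar v\cdot\nabla Q),\\
-(\partial_t\bar v,u)&=(\bar\sigma,\kappa-\bar\kappa)+(\bar v\cdot\nabla\bar v,u)-(\bar\mu,u\cdot\nabla\bar Q)-(r_2,u).
\end{align*}
Adding these gives
\begin{equation}\label{id}
\frac{\ud\CR}{\ud t}\le(\dot Q-D\bar Q,\xi)-(\sigma-\bar\sigma,\kappa-\bar\kappa)-(u\cdot\nabla\bar v,u)+(\bar\mu,u\cdot\nabla q)-(r_2,u)+I,
\end{equation}
where
\[
I=(\partial_t\bar Q-\bar v\cdot\nabla q,\xi)-(\partial_t\bar\mu,q)-(\ve^{-1}\bar J-\bar h,\partial_t\bar Q).
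\]
Insert $\xi=Gq+\ve^{-1}J-\bar h$ and $\bar\mu=G\bar Q+\bar h$. Since $(\bar v\cdot\nabla Q,J)=(\bar v\cdot\nabla\bar Q,\bar J)=0$, we find
\[
I=\ve^{-1}(D\bar Q,J-\bar J)-(D\bar h,q)-(\bar v\cdot\nabla q,Gq).
\]
By \eqref{inv},
\[
\ve^{-1}[\omega,\bar Q]\cdot(J-\bar J)=-\ve^{-1}[\omega,q]\cdot J=-[\omega,q]\cdot(\xi-Gq)+[\omega,\bar h]\cdot q .
\]
Hence $I=\Lambda-([\omega,q],\xi)+([\omega,q]-\bar v\cdot\nabla q,Gq)$. After integration by parts, the last inner product is at most $C\|q\|_{H^1}^2$.

\medskip
\emph{Step 2. The dissipative terms.}
Put $\zeta=-M\bar\mu+V\bar\kappa-D\bar Q-[\omega,q]$. Then
\begin{align}
\dot Q-D\bar Q-[\omega,q]&=-M\xi+V(\kappa-\bar\kappa)+\zeta,\label{diff}\\
\sigma-\bar\sigma&=(\eta+P)(\kappa-\bar\kappa)+V^T\xi+O(\lambda|q|),\nonumber
\end{align}
and $|\zeta|\le C\lambda|q|+|r_1|$. Here we used that the coefficients are bounded, and Lipschitz near the range of $\bar Q$. We claim that
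\[
|\zeta\cdot\xi|\le C(\lambda|q|+|r_1|)(\xi\cdot M\xi)^{1/2}.
\]
This is clear where $M$ is uniformly positive. That covers case (A), and the region $|q|\le\delta$ in case (B), for a small fixed $\delta$. In the rest of case (B) we have $\zeta=-M\bar\mu+V\bar\kappa-[\omega,Q]$ by \eqref{omega}. The claim then follows from Lemma \ref{closure} and $|q|\ge\delta$.

In \eqref{id} the terms $V(\kappa-\bar\kappa)\cdot\xi$ cancel, and $P\ge0$. Young's inequality gives \eqref{rel1}. Finally,
\[
\partial_tq+v\cdot\nabla q=\dot Q-D\bar Q-u\cdot\nabla\bar Q .
\]
Testing with $q$ and using \eqref{diff} gives \eqref{rel2}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Take $(\bar Q,\bar v,\bar h)=(Q^0,v^0,h)$ and $\lambda=1$. Then $r_1=r_2=0$ and $\Lambda=-(h',q)$, where $h'=Dh-[\omega,h]$.

\medskip
\emph{Step 1. The field $h'$ is normal to $\CO$.}
For every constant skew matrix $\varpi$ we have $h\cdot[\varpi,Q^0]=0$. Apply $D$ and use the Jacobi identity:
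\[
0=Dh\cdot[\varpi,Q^0]+h\cdot[\omega,[\varpi,Q^0]]+h\cdot[[\varpi,\omega],Q^0]=h'\cdot[\varpi,Q^0].
\]
Also $h,h'$ are bounded, and $|h|+|h'|\le Cn$.

\medskip
\emph{Step 2. The energy estimate.}
Let $y$ be $h$ or $h'$, and suppose that $F(Q)\ge0$. If $|q|\le\delta$, let $\hat Q$ be the point of $\CO$ nearest to $Q$. Since $y$ is normal at $Q^0$, we have $|y\cdot(\hat Q-Q^0)|\le C|q|^2$. Hence
\[
|y\cdot q|\le C|q|^2+C|y|F(Q)^{1/m}.
\]
If $|q|>\delta$, this bound is trivial. We also have $|y\cdot q|\le|q|^2+|y|^2$. Apply Young's inequality to the first bound, and use the better of the two at each point. This gives
\begin{equation}\label{normal}
\int|y\cdot q|\,\ud x\le C\|q\|^2+\frac1{2\ve}\int F(Q)\,\ud x+C\rho_\ve .
\end{equation}
For a large constant $C_*$, \eqref{normal} with $y=h$ shows that $\mathcal X=\CR+C_*(\|q\|^2+\rho_\ve)$ is comparable to $\Ef^\ve+\rho_\ve$. With $y=h'$, it shows that $\Lambda\le C\mathcal X$. Lemma \ref{rel} now gives $\frac{\ud}{\ud t}\mathcal X\le C\mathcal X$, and \eqref{main} follows. Together with Proposition \ref{leray}, this proves (b) and (c).

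\medskip
\emph{Step 3. Planar flows.}
Choose $\delta$ so that $F>0$ where $0<\dist(\cdot,\CO)\le\delta$. By interpolation, $Q_I^\ve\to Q^0(0)$ uniformly. Let $[0,T')$, $T'\le T$, be the maximal interval on which the smooth solution exists and $\sup_x\dist(Q^\ve,\CO)<\delta$. Step 2 gives \eqref{main} there. By Lemma \ref{cont}(ii), the solution extends beyond $T'$ and $E_1\le1/\ve$.

Consequently $\|\nabla Q^\ve\|_{L^4}^4\le C/\ve$, and Morrey's inequality yields
\[
|Q^\ve(x)-Q^\ve(x')|\le C\big(|x-x'|/\sqrt\ve\big)^{1/2}.
\]
If $\dist(Q^\ve,\CO)\ge\delta/2$ at some point, then $F(Q^\ve)\ge c$ on a disc of radius $c\sqrt\ve$. This gives $\Ef^\ve\ge c$, which contradicts \eqref{main} for small $\ve$. So the distance stays below $\delta/2$, and $T'=T$. \qed

\subsection{The initial layer}

In the rest of this section, $d=3$ and $Q^*$ is nondegenerate. Put $f=MJ$ and $g=V^TJ$, and let a prime denote the derivative in $Q$. Write $\Theta(\tau;Q)$ for the flow of \eqref{ode}.

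\begin{lemma}\label{flow}
The basin $\mathcal B$ is open, and $\Pi=\Theta(\infty;\cdot):\mathcal B\to\CO$ is smooth. The forward orbit of a compact subset of $\mathcal B$ is relatively compact in $\mathcal B$. On compact subsets of $\mathcal B$,
\[
|\partial_Q^j(\Theta(\tau;\cdot)-\Pi)|\le C_je^{-c\tau}\qquad(j\ge0).
\]
\end{lemma}

\begin{proof}
Near $\CO$, both $F$ and $|J|^2$ are comparable to $\dist(\cdot,\CO)^2$. So $\partial_\tau F(\Theta)\le-cF(\Theta)$ there. This gives openness, relative compactness, and the exponential decay of $f(\Theta)$ and $\Theta-\Pi$.

It follows that $f'(\Theta)=(MH)(\Pi)+O(e^{-c\tau})$. The matrix $(MH)(\Pi)$ is similar to a nonnegative symmetric matrix, and the error is integrable. Hence the propagator of the linearized equation is uniformly bounded. By induction, each $\partial_Q^j\Theta$ grows at most polynomially in $\tau$. Interpolate between these bounds and the decay of $f(\Theta)$, on a slightly larger compact set. All $Q$-derivatives of $f(\Theta)$ then decay exponentially, at half the rate. Integration in $\tau$ finishes the proof.
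\end{proof}

The range of $Q_I$ is relatively compact in $\mathcal B$. Lemma \ref{flow} and the composition estimate in $H^6$ give
\[
\|A\|_{H^6}+\|\partial_\tau A\|_{H^6}+\|W\|_{H^5}\le Ce^{-c\tau}.
\]

Write \eqref{sys} as
\[
\partial_tQ=-\ve^{-1}f(Q)+\CV(Q,v),\qquad\partial_tv=\mathbb P\big(\ve^{-1}\Div g(Q)+\CW(Q,v)\big),
\]
where
\begin{align*}
\CV&=-MGQ+V\kappa-v\cdot\nabla Q,\\
\CW&=\Div(\eta\kappa+P\kappa+V^TGQ)+GQ\cdot\nabla Q-v\cdot\nabla v .
\end{align*}
Let $Q^1_\perp$ be the normal field with $H(Q^0)Q^1_\perp=h$. If $Q^1-Q^1_\perp$ is tangent to $\CO$, the frame hydrodynamics reads
\begin{equation}\label{outer}
\begin{aligned}
\partial_tQ^0&=-f'(Q^0)Q^1+\CV(Q^0,v^0),\\
\partial_tv^0&=\mathbb P\big(\Div(g'(Q^0)Q^1)+\CW(Q^0,v^0)\big).
\end{aligned}
\end{equation}

We next construct a first-order layer corrector. For $Y\in H^4$, set
\begin{align*}
b[Y](\tau)={}&-\big(f'(\Theta)-f'(Q^0(0))\big)\big(\tau\,\partial_tQ^0(0)+Y\big)\\
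&+\CV(\Theta,v^0(0)+W)-\CV(Q^0(0),v^0(0)).
\end{align*}
This decays exponentially in $H^4$. Solve
\[
\partial_\tau\hat B=-f'(\Theta)\hat B+b[Q^1_\perp(0)],\qquad\hat B(0)=\ve^{-1}(Q^\ve_I-Q_I)-Q^1_\perp(0).
\]
The propagator from $\tau'$ to $\tau$ is $\partial_Q\Theta(\tau-\tau';\Theta(\tau'))$. By Lemma \ref{flow}, as a multiplier on $H^4$ it equals $\Pi'(\Theta(\tau'))+O(e^{-c(\tau-\tau')})$. The range of $\Pi'(\Theta(\tau'))$ lies in $T_{Q^0(0)}\CO$. By Duhamel's formula, $\hat B$ converges exponentially in $H^4$ to a field $B_\infty$ tangent to $\CO$ at $Q^0(0)$, with bounds uniform in $\ve$.

Let $\mathcal P(t)$ be the orthogonal projection onto $T_{Q^0(t)}\CO$, and put
\[
Q^1=Q^1_\perp+\mathcal P(t)B_\infty,\qquad B=\hat B-B_\infty .
\]
Then $Q^1$ is bounded in $C_tH^4\cap C^1_tH^2$, and $B,\partial_\tau B$ decay exponentially in $H^4$. Since $f'(Q^0(0))B_\infty=0$,
\begin{equation}\label{B}
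\partial_\tau B=-f'(\Theta)B+b[Q^1(0)].
\end{equation}
Define
\[
\Phi(t,\tau)=Q^0(t)+A(\tau),\qquad\Psi(t,\tau)=Q^1(t)+B(\tau),\qquad w(t,\tau)=v^0(t)+W(\tau).
\]
With $\tau=t/\ve$, our comparison fields are
\[
\bar Q=\Phi+\ve\Psi,\qquad\bar v=w,\qquad\bar h=\ve^{-1}J(\bar Q).
\]
They satisfy $\bar Q(0)=Q_I^\ve$ and $\bar v(0)=v_I$.

\begin{lemma}\label{approx}
Let $\lambda(t)=1+\ve^{-1}e^{-c_0t/\ve}$ with $c_0>0$ small. For small $\ve$, the field $\bar Q$ takes values in a fixed compact subset of $\CD$, the pair $(\bar Q-Q^*,\bar v)$ is bounded in $H^4\times H^5$, and
\begin{gather*}
\dist(\bar Q,\CO)\le C\ve\lambda,\qquad|\bar\mu|\le C\lambda,\qquad|D\bar Q-[\omega,\bar Q]|\le C\ve\lambda^2,\\
\|r_1\|\le C\ve,\qquad\|r_2\|\le C\ve\lambda .
\end{gather*}
\end{lemma}

\begin{proof}
For $0\le t\le\min(\ve\tau,T)$, the field $\Phi(t,\tau)$ is close to $\CO$ if $\tau$ is large, and close to $\Theta(\tau)$ otherwise. So it stays in a fixed compact subset of $\CD$. The Sobolev bounds and the first two pointwise bounds are immediate. By \eqref{omega}, $|D\bar Q-[\omega,\bar Q]|\le C(\ve+\ve^{-1}e^{-c\tau})$, which gives the third.

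Taylor's formula in $\ve\Psi$ gives $r_1=\ve^{-1}\alpha+\beta+O(\ve)$ in $L^2$, where
\begin{align*}
\alpha(t,\tau)&=\partial_\tau A+f(\Phi),\\
\beta(t,\tau)&=\partial_tQ^0+\partial_\tau B+f'(\Phi)\Psi-\CV(\Phi,w).
\end{align*}
By \eqref{outer} and $f(Q^0)=0$, both expressions vanish identically in $t$ when $A,B,W$ are replaced by zero. Hence $\partial_t^2\alpha$ and $\partial_t\beta$ are $O(e^{-c\tau})$ in $L^2$. By \eqref{ode}, $\alpha(0,\tau)=0$. By \eqref{outer}, \eqref{B} and $f'(Q^0)\partial_tQ^0=0$,
\[
\tau\,\partial_t\alpha(0,\tau)+\beta(0,\tau)=0 .
\]
Expanding in $t=\ve\tau$ gives $\|r_1\|\le C\ve(1+\tau^2)e^{-c\tau}+C\ve$.

Since $\partial_\tau W=\mathbb P\Div g(\Theta)$, we obtain in the same way, in $L^2$,
\begin{align*}
r_2={}&\ve^{-1}\mathbb P\Div\big(g(\Theta)-g(\Phi)\big)+\mathbb P\Div\big(g'(Q^0)Q^1-g'(\Phi)\Psi\big)\\
&+\mathbb P\big(\CW(Q^0,v^0)-\CW(\Phi,w)\big)+O(\ve).
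\end{align*}
The second and third terms are $O(e^{-c\tau})$. As $g'(Q^0)\partial_tQ^0=0$, we have $\|\partial_tg(\Phi)\|_{H^1}\le Ce^{-c\tau}$. So the first term is $O(\tau e^{-c\tau})$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\emph{Step 1. Coercivity.}
There is $\delta>0$ such that, for $|q|\le\delta$,
\begin{equation}\label{breg}
F(Q)-F(\bar Q)-\bar J\cdot q\ge-C\dist(\bar Q,\CO)|q|^2 .
\end{equation}
Away from $\CO$ this is Taylor's formula. Near $\CO$, the Morse--Bott lemma gives $F=|\varphi|^2$ with a smooth vector function $\varphi$ vanishing on $\CO$. The left-hand side of \eqref{breg} then equals
\[
|\varphi(Q)-\varphi(\bar Q)|^2+2\varphi(\bar Q)\cdot\big(\varphi(Q)-\varphi(\bar Q)-\varphi'(\bar Q)q\big),
\]
which proves the bound.

Let $[0,T')$, $T'\le T$, be the maximal interval on which the smooth solution exists and $\|q\|_\infty<\delta$. By \eqref{breg} and Lemma \ref{approx}, for a large constant $C_*$,
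\[
\mathcal X:=\CR+C_*\lambda\|q\|^2\ge c\big(\|u\|^2+\|\nabla q\|^2+\lambda\|q\|^2\big).
\]

\emph{Step 2. The error estimate.}
Since $\bar h=\ve^{-1}\bar J$, \eqref{inv} gives $D\bar h-[\omega,\bar h]=\ve^{-1}\bar H(D\bar Q-[\omega,\bar Q])$. Hence
\[
\Lambda=\ve^{-1}\big(D\bar Q-[\omega,\bar Q],\,J-\bar J-\bar Hq\big)\le C\lambda^2\|q\|^2 .
\]
Add $C_*\lambda$ times \eqref{rel2} to \eqref{rel1}. Using $\lambda'\le0$ and Lemma \ref{approx}, we get
\[
\frac{\ud}{\ud t}\mathcal X+\frac14\Ff\le C\lambda(\mathcal X+\ve^2).
\]
We have $\mathcal X(0)\le C\ve^2$ and $\int_0^T\lambda\le C$. Therefore
\begin{equation}\label{final}
\sup_{t<T'}\mathcal X+\int_0^{T'}\Ff\,\ud t\le C\ve^2 .
\end{equation}

\emph{Step 3. Continuation.}
Apply Lemma \ref{cont}(i) with $\bar U=(\nabla\bar Q,\bar v)$. The solution extends beyond $T'$, and $\|\nabla^2q\|\le C$. So
\[
\|q\|_\infty\le C\|\nabla q\|^{1/2}\|\nabla^2q\|^{1/2}\le C\sqrt\ve .
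\]
Hence $T'=T$ for small $\ve$. As $\Psi$ is bounded in $H^1$, \eqref{final} gives the stated estimate.

\medskip
\emph{Step 4. Optimality.}
On $(t_0,T)$ we have $\bar\mu\to\mu^0$ in $L^2_tL^2$. By \eqref{final}, $\xi\to0$ in $L^2_tL^2$ and $GQ^\ve\to GQ^0$ in $L^2_tH^{-1}$. Thus $\ve^{-1}J(Q^\ve)\to h$ in $L^2_tH^{-1}$. The lower bound follows from $|J(Q^\ve)|\le C\dist(Q^\ve,\CO)$. \qed

\medskip
The case $h\not\equiv0$ does occur. Let $v_I=0$, and let $Q_I$ be a smooth nonconstant $\CO$-valued field with $Q_I-Q^*$ compactly supported. The identity and the three half-turns about the axes of the frame fix $Q^0$ and commute with $M(Q^0)$. Their average annihilates $T_{Q^0}\CO$. So $Q^0\cdot M^{-1}\partial_tQ^0=0$, and $\int h(0)\cdot Q_I\,\ud x=-(GQ_I,Q_I)<0$.

\section{Rigorous uniaxial limit}

Theorems \ref{thmB} and \ref{thmC} also hold when $Q^*$ is uniaxial. The system \eqref{frame} is then the Ericksen--Leslie model \cite[Section 5]{LX0}. Their proofs use biaxiality only for the uniqueness of $\omega$ in \eqref{omega}. In the uniaxial case we take the solution of least norm. It is a linear function of $(\partial_t+v^0\cdot\nabla)Q^0$ with coefficients smooth in $Q^0$, because the map $\omega\mapsto[\omega,Q]$ has constant rank on $\CO$. Nothing else changes.

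\appendix
\section{A degenerate biaxial minimizer and its Hessian}

We prove Theorem \ref{thmA}(iii), for which $a=(32,32,-40)$. Let
\[
X=\frac18\begin{pmatrix}3+\sqrt7&3-\sqrt7&2\\3-\sqrt7&3+\sqrt7&2\\2&2&4\end{pmatrix}.
\]
This point lies in $\CD$, being a proper convex combination of the isotropic state and a mixture of permutation frames. The rows of $(L_{ij})$ are $(24,24,12)$, $(24,24,12)$ and $(-6,-6,-18)$. So \eqref{EL} holds.

The diagonal entries of $C_3$ are $(0,0,56)$. Those of $C_1$ and $C_2$ are $(16\pm16\sqrt7,\,16\mp16\sqrt7,\,48)$. All three forms are nonnegative of rank one on $\mathbb E$. As in Step 3 of the proof of Theorem \ref{thmA}, it suffices to show that $X$ minimizes $F_b$ locally among diagonal points.

The energy and $X$ are invariant under exchanging the first two rows together with the first two columns. The odd and even perturbations are
\[
Y=\begin{pmatrix}s&t&-p\\-t&-s&p\\-r&r&0\end{pmatrix},\qquad
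Y'=\begin{pmatrix}s'&t'&-p'\\t'&s'&-p'\\-p'&-p'&2p'\end{pmatrix},
\]
where $p=s+t$, $r=s-t$, $p'=s'+t'$ and $r'=s'-t'$. The weights $x_{ij}^{-2}-a_i$ at the positions $11,12,13,31,33$ are $224-96\sqrt7$, $224+96\sqrt7$, $-16$, $56$, $44$. Hence
\[
K(Y)=48(2p-\sqrt7\,r)^2,\qquad K(Y')=480p'^2-192\sqrt7\,p'r'+224r'^2 .
\]
The second form is positive definite. So $K\ge0$, and its kernel is spanned by the odd perturbation $Y$ with $(p,r)=(\sqrt7/2,1)$.

For this $Y$, the ratios $y_{ij}/x_{ij}$ at the positions $11,12,13,31$ are $\sqrt7-1$, $\sqrt7+1$, $-2\sqrt7$, $-4$. At the mirrored positions they have the opposite signs. Expanding the logarithms gives
\[
\nu^{-1}F(X+\theta Y+\theta^2Y')=\theta^4\Big(612+48p'+112\sqrt7\,r'+\tfrac12K(Y')\Big)+O(\theta^5).
\]
The bracket is minimal at $(p',r')=(-2,-19\sqrt7/14)$, where it equals $612-580=32$. By symmetry, the remaining odd direction does not contribute at order $\theta^4$.

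After minimizing over the three positive directions, the energy is therefore $32\nu\theta^4+O(\theta^5)$. Thus $X$ is a biaxial minimizer with $\dim\Ker H=4$, and Theorem \ref{thmC}(a),(c) apply to it with $m=4$. \qed

\end{document}
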